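# Boundary Value Problems in Lipschitz Domains for Periodic Media under First Moment Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove large-scale nontangential-maximal-function estimates for $-\operatorname{div}(A(x/\varepsilon)\nabla)$ above a Lipschitz graph, where $A$ is periodic and symmetric. For the $L^2$ Dirichlet and regularity problems, the constants depend on $A$ only through the $L^1$ norm of $A$ and the $L^1$ norm of $A^{-1}$ on a connected periodic set. This covers every connected periodic perforation, in any position relative to the boundary. For the Dirichlet problem we also treat bounded star-shaped domains and show that the exponent $1$ is optimal. The Neumann problem is treated for $A\in L\log^5L$ and $A^{-1}\in L^1$. In these classes neither the Harnack inequality nor homogenization holds uniformly.

*MSC 2020:* 35B27, 35J25, 35J70.

## 1. Introduction

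Let $d\ge2$ and $Y=[0,1)^d$. Let $A=A(y)$ be a real, symmetric, positive definite, measurable and $\mathbb Z^d$-periodic matrix. Let $\omega$ be a connected $\mathbb Z^d$-periodic open set with Lipschitz boundary; $\omega=\mathbb R^d$ is allowed. We study $\mathcal L_\varepsilon=-\operatorname{div}(A(x/\varepsilon)\nabla)$ under the single quantitative assumption
$$\int_Y|A|+\int_{Y\cap\omega}|A^{-1}|\le K.\tag{1.1}$$
So that solutions are unambiguously defined, we suppose that $A$ and $A^{-1}$ are bounded. No constant in our results depends on these bounds.

For the Laplacian in Lipschitz domains, the $L^2$ estimates go back to Dahlberg [Dah] and Jerison and Kenig [JK]. Estimates uniform in $\varepsilon$ were obtained by Avellaneda and Lin [AL] in smooth domains and by Kenig and Shen [KS1, KS2] in Lipschitz domains. Large-scale versions were recently studied by Shen and Zhuge [SZ]. These works concern uniformly elliptic operators. Shen [S] allowed the conductivity to degenerate on periodic holes, provided that the holes are bounded, Lipschitz, separated from each other, and at distance at least $c\varepsilon$ from the boundary. His proof uses a convergence rate for the two-scale expansion and Hölder estimates for Green's functions.

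Neither tool is available under (1.1). For $A\in L^p$ and $A^{-1}\in L^q$, large-scale interior regularity was proved in [BFO] when $1/p+1/q\le2/d$. Local boundedness and the Harnack inequality hold when $1/p+1/q<2/(d-1)$ [BS], and this range is essentially sharp [FSS]; see also [AAKT]. Moreover, for $d\ge3$, media satisfying (1.1) with a fixed $K$ can converge to nonlocal operators or to coupled systems [BB, BrB]. Thus solutions need not be close to those of the homogenized equation. We show that the nontangential estimates hold nevertheless.

Unless stated otherwise,
$$\Omega=\{(x',x_d):x_d>\psi(x')\},\qquad\|\nabla\psi\|_\infty\le M.\tag{1.2}$$
All boundary value problems are solved in the class $\nabla u\in L^2(\Omega)$. Put $\Omega^\varepsilon=\Omega\cap\varepsilon\omega$. For $y\in\partial\Omega$ define
$$N_\varepsilon(u)(y)=\sup_{r\ge\varepsilon}\frac1{r^d}\int_{B(y,r)\cap\Omega^\varepsilon}|u|,\qquad N^\sharp_\varepsilon(u)(y)=\sup_{r\ge\varepsilon}\inf_{c\in\mathbb R}\frac1{r^{d+1}}\int_{B(y,r)\cap\Omega^\varepsilon}|u-c|.$$
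The first function dominates the averaged nontangential maximal function of $u1_{\Omega^\varepsilon}$ at scales above $\varepsilon$. The second plays the same role for $\nabla u$: for uniformly elliptic $A$ it dominates the usual one, by interior estimates. We also set $f^*_\varepsilon(y)=\sup\{|f(x)|:x\in\partial\Omega,\ |x-y|\le\varepsilon\}$.

Throughout, $C$ and $c>0$ in estimates depend only on $d$, $\omega$, $K$ and $M$.

**Theorem 1.1.** *Assume (1.1). Let $\Omega$ be given by (1.2), or be a bounded domain that is star-shaped with respect to a ball of radius $\operatorname{diam}(\Omega)/M$. Let $0<\varepsilon\le\operatorname{diam}(\Omega)$. If $\mathcal L_\varepsilon u_\varepsilon=0$ in $\Omega$ and $u_\varepsilon=f$ on $\partial\Omega$, where $f$ is Lipschitz with compact support, then*
$$\|N_\varepsilon(u_\varepsilon)\|_{L^p(\partial\Omega)}\le C\|f_\varepsilon^*\|_{L^p(\partial\Omega)},\qquad2\le p\le\infty.\tag{1.3}$$

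For the next two theorems let $w_\pm(y')=\int_0^1|A^{\pm1}(y',s)|\,ds$.

**Theorem 1.2.** *Assume (1.1) and (1.2), and let $\varepsilon>0$. If $\mathcal L_\varepsilon u_\varepsilon=0$ in $\Omega$ and $u_\varepsilon(x',\psi(x'))=f(x')$, where $f$ is Lipschitz with compact support, then*
$$\|N^\sharp_\varepsilon(u_\varepsilon)\|^2_{L^2(\partial\Omega)}\le C\int_{\mathbb R^{d-1}}|\nabla f|^2\,w_+(x'/\varepsilon)\,dx'.\tag{1.4}$$
*Suppose in addition that $K^{-1}I\le A\le KI$ on $\omega$, and let $\omega_\kappa=\{x\in\omega:\operatorname{dist}(x,\partial\omega)>\kappa\}$, $\kappa>0$. Then (1.4) also holds for $N_\varepsilon(1_{\varepsilon\omega_\kappa}\nabla u_\varepsilon)$, with $C$ depending on $\kappa$.*

**Theorem 1.3.** *Assume (1.2), $\omega=\mathbb R^d$, and*
$$\int_Y\big(|A|\log^5(e+|A|)+|A^{-1}|\big)\le K.\tag{1.5}$$
*Let $g\in L^2(\mathbb R^{d-1})$ have compact support and mean zero. Let $u_\varepsilon$ solve the Neumann problem*
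$$\int_\Omega A(x/\varepsilon)\nabla u_\varepsilon\cdot\nabla\varphi=\int_{\mathbb R^{d-1}}g(x')\varphi(x',\psi(x'))\,dx'\quad\text{whenever }\nabla\varphi\in L^2(\Omega).\tag{1.6}$$
*Then*
$$\|N^\sharp_\varepsilon(u_\varepsilon)\|^2_{L^2(\partial\Omega)}\le C\int_{\mathbb R^{d-1}}|g|^2\,w_-(x'/\varepsilon)\,dx'.\tag{1.7}$$

**Remark 1.4.** Every connected periodic open set $\omega^*$ contains an admissible $\omega$: thicken paths joining a point to its unit translates. Hence Theorems 1.1 and 1.2 apply, uniformly in $\delta\in(0,1]$, to the matrix equal to $I$ on $\omega^*$ and $\delta^2I$ elsewhere. Here $w_+\le1$. The holes may be irregular, touching or unbounded, and they may meet $\partial\Omega$. By Fatou's lemma, (1.3) and (1.4) pass to any limit of solutions in $L^1_{\rm loc}(\Omega^\varepsilon)$, in particular as $\delta\to0$.

**Remark 1.5.** In Theorem 1.1, neither integrand in (1.1) can be replaced by its $s$-th power with $s<1$.

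Take $\omega=\mathbb R^d$ and $A=a(y_d)^{\pm1}I$, where $a=1+\Lambda^{1/s}1_{[0,1/\Lambda]}$ on $[0,1)$. The homogenized operator is a multiple of $\partial_d^2+\Lambda'\Delta_{x'}$, where $\Lambda'=\int_0^1a\int_0^1a^{-1}\to\infty$ as $\Lambda\to\infty$. Let $\Omega=(0,1)^d$ and $f=\phi(x_d/\gamma)$, with $0\ne\phi\in C_0^\infty(0,1)$ and $\gamma$ small.

Let $\varepsilon\to0$ and then $\Lambda\to\infty$. By the energy estimate, the solutions tend to $\phi(x_d/\gamma)$ in $L^2(\Omega)$. The maximal function of this limit is bounded below on the bottom face, uniformly in $\gamma$, while $\|f\|_p^p\le C\gamma$. So (1.3) fails for every $p<\infty$.

Without smoothness one cannot replace $f^*_\varepsilon$ by $f$, even for uniformly elliptic operators [CFK].

**Remark 1.6.** Theorem 1.1 also covers stiff inclusions. Suppose that $\Theta:\mathbb R^d\to\mathbb R^d$ is Lipschitz, $\Theta(x)-x$ is periodic, and $|\Theta(x)-x|\le K$. Then $|A|$ may be replaced in (1.1) by $\sum_iA\nabla\Theta_i\cdot\nabla\Theta_i$.

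Indeed, the proof uses $|A|$ only in (4.2) and to bound the energy of the cut-off functions $\zeta$ in Section 5 and $\phi$ in Section 6. One uses $\Theta_i$ as the competitor in (4.2) and composes the cut-offs with $\Theta$. For the inclusions of [S], choosing $\Theta$ constant on each inclusion gives (1.3) uniformly in $0<\delta<\infty$.

The proofs do not compare $u_\varepsilon$ with a homogenized solution. We start from an exact identity for the energy of a boundary layer, obtained by translating the solution through whole periods. Such translations were used by Dahlberg and in [KS1]. A related variational argument is due to Savaré [Sa]. The identity represents the solution of the regularity problem as a single layer potential with an $L^2$ density.

The main step is to estimate this potential without pointwise bounds on the Green function. We observe the associated diffusion only on a subset of $\omega$ where a Sobolev inequality holds; a similar device appears in [BM]. The resulting Markov chain has long jumps, of which only two moments are controlled. Transporting the density to this subset writes it as an absolutely convergent sum of densities on translates of $\partial\Omega$.

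We then use the Bloch transform (see [CV]). At frequency $2^{-j}$ the chain is governed by a constant matrix $a_j$, which may be far from the homogenized matrix. The errors $\beta_j$ have no uniform rate of decay, but $\sum_j\beta_j\le C$. This suffices to apply the theorem of Coifman, McIntosh and Meyer.

For Theorem 1.1 we show that a solution of the Dirichlet problem is a vertical difference of a solution of the regularity problem. For Theorem 1.3 we continue the solution across the boundary and estimate the jumps that cross it.

Two questions remain open here. We do not know whether the logarithm in (1.5) can be removed. We also do not treat general bounded Lipschitz domains, because the usual localization needs a Poincaré inequality with weight $|A|$, which (1.1) does not provide.

## 2. Preliminaries

By dilation we take $\varepsilon=1$ and drop it from the notation. Let $L=\mathcal L_1$, $\Gamma(u,v)=A\nabla u\cdot\nabla\bar v$, $\Gamma(u)=\Gamma(u,u)$ and $Q=[0,2)^d$. For the domain (1.2), put
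$$t(x)=x_d-\psi(x'),\qquad S(a,b)=\{a<t<b\},\qquad\tau_ku(x)=u(x-ke_d).$$

### 2.1. A weighted Sobolev inequality

**Lemma 2.1.** *Let $q=2+1/d$. There are $R_0\le C$ and a periodic function $m$, with $0\le m\le C$ and $\int_Ym=1$, such that for $z\in\mathbb Z^d$ and $\langle\varphi\rangle_z=\int_{z+Y}\varphi m$,*
$$\Big(\int_{z+Q}|\varphi-\langle\varphi\rangle_z|^qm\Big)^{1/q}+\int_{(z+Q)\cap\omega}|\varphi-\langle\varphi\rangle_z|\le C\Big(\int_{B(z,R_0)}\Gamma(\varphi)\Big)^{1/2}.\tag{2.1}$$
*If $A\ge K^{-1}I$ on $\omega$, one may take $m=1_\omega/|Y\cap\omega|$.*

*Proof.* Let $z=0$. Cover $Q\cap\omega$ by a finite connected chain of bounded subdomains of $\omega$, each star-shaped with respect to a ball. The Sobolev representation formula gives $R_0\ge2\sqrt d$ and a number $c_\varphi$ with
$$|\varphi(x)-c_\varphi|\le C\int_{\omega\cap B(0,R_0)}\frac{|\nabla\varphi(y)|}{|x-y|^{d-1}}\,dy,\qquad x\in Q\cap\omega.$$
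Since $|\nabla\varphi|^2\le|A^{-1}|\Gamma(\varphi)$, integration gives the required $L^1$ bound for $\varphi-c_\varphi$.

The function $J(x)=\int_{\omega\cap B(x,2R_0)}|A^{-1}(y)||x-y|^{1-d}dy$ is periodic, and $\int_YJ\le C$. Choose $C_1\le C$ so that $\{J\le C_1\}$ contains at least half of $Y\cap\omega$. If $A\ge K^{-1}I$ on $\omega$, we can arrange that it contains all of $\omega$. Let $m$ be the normalized indicator of $\omega\cap\{J\le C_1\}$. At points of $Q$ where $m>0$, the Cauchy inequality gives
$$|\varphi(x)-c_\varphi|^2\le C\int_{B(0,R_0)}\Gamma(\varphi)(y)\,|x-y|^{1-d}dy.$$
Since $q/2<d/(d-1)$, Minkowski's inequality gives the $L^q(m)$ bound. This also bounds $|c_\varphi-\langle\varphi\rangle_0|$. ∎

For $p=1,2$ we write
$$D_p\varphi(z)=\inf_c\Big(\int_{z+Q}|\varphi-c|^pm\Big)^{1/p}.$$
Then
$$|\langle\varphi\rangle_{z+e_i}-\langle\varphi\rangle_z|\le D_1\varphi(z)\le CD_2\varphi(z)\le C\Big(\int_{B(z,R_0)}\Gamma(\varphi)\Big)^{1/2}.\tag{2.2}$$

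### 2.2. Functions on the lattice

For $F$ on $\mathbb Z^d$, with values in a Hilbert space, let
$$\|F\|_*=\sup_\mu\Big(\sum_z|F(z)|^2\mu(z)\Big)^{1/2}.$$
The supremum is over nonnegative measures on $\mathbb Z^d$ with $\mu(B(x,r))\le r^{d-1}$ for all $x$ and all $r\ge1$. This norm is translation invariant, satisfies Fatou's lemma, and is at most $\|F\|_{\ell^2}$.

Fix an even $\eta\in C_0^\infty(B(0,2))$ with $\eta=1$ on $B(0,1)$. Let $\eta_j$, $j\ge0$, be the lattice function whose Fourier transform on $[-\pi,\pi]^d$ is $\eta(2^j\xi)$. Then $|\eta_j(z)|\le C_l2^{-jd}(1+2^{-j}|z|)^{-l}$ for every $l$.

**Lemma 2.2.**

(a) *If $\hat F$ is supported in $|\xi|\le2^{1-j}$, $j\ge1$, then $\|F\|_*\le C2^{-j/2}\|F\|_{\ell^2}$.*

(b) *For $\Omega$ as in Theorem 1.1, $\|N(u)\|_{L^2(\partial\Omega)}\le C\big\|\int_{(z+Y)\cap\Omega\cap\omega}|u|\big\|_*$.*

(c) *Let $\Omega$ be given by (1.2). For a lattice function $F$, put $E(z)=\int_{(z+Y)\cap\Omega\cap\omega}|u-F(z)|$. Then*
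$$\|N^\sharp(u)\|_{L^2(\partial\Omega)}^2\le C\max_i\|F(\cdot+e_i)-F\|_*^2+C\sup_{R\ge1}\frac1R\sum_{|t(z)|\le R}E(z)^2.$$

*Proof.* For (a), use $F=\eta_{j-1}*F$, the Cauchy inequality, and $|\eta_{j-1}|*\mu\le C2^{-j}$.

For (b), cover $\partial\Omega$ by boundedly many rotated Lipschitz graphs. In the coordinates of one of them, divide $\mathbb R^d$ into vertical columns of unit width. For a lattice function $F$, let $F^\uparrow$ be the supremum of $|F|$ on each column. Choosing one point in each column shows that $\|F^\uparrow\|_{L^2(\mathbb R^{d-1})}\le C\|F\|_*$. Moreover,
$$\sup_{r\ge1}r^{-d}\sum_{|z-y|\le Cr}|F(z)|\le C\mathcal M(F^\uparrow)(y'),$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator on $\mathbb R^{d-1}$. This proves (b).

For (c), the discrete $\ell^1$ Poincaré inequality and the preceding argument control the oscillation of $F$. The square of the remaining contribution is at most
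$$C\sum_{r=2^k\ge1}r^{-d-2}\sum_{|z-y|\le Cr}E(z)^2.$$
Its integral over $\partial\Omega$ is at most $C\sum_{r=2^k}r^{-3}\sum_{|t(z)|\le Cr}E(z)^2$. ∎

**Lemma 2.3.** *Let $k\in C^\infty(\mathbb R^d)$ be odd, with $|\nabla^lk(x)|\le C_l(1+|x|)^{1-d-l}$ for all $l\ge0$. If $\rho\in\ell^2(\mathbb Z^d)$ is supported in $\{|t|\le C\}$, then $\|k*\rho\|_*\le C\|\rho\|_{\ell^2}$, with a constant that also depends on the $C_l$.*

*Proof.* We use the following form of the Coifman–McIntosh–Meyer theorem [CMM, Dav]. For such kernels, the function
$$Tf(x)=\int k\big(x-(y',\psi(y'))\big)f(y')\,dy'$$
satisfies $\int\sup_{\gamma(y')}|Tf|^2dy'\le C\|f\|_2^2$. Here $\gamma(y')=\{x:|x-(y',\psi(y'))|\le2(1+|t(x)|)\}$ is the two-sided approach region.

Let $f$ and $f^+$ be the step functions on $\mathbb R^{d-1}$ obtained by summing $\rho$ and $|\rho|$ over vertical columns. For lattice points $z\in\gamma(y')$,
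$$|k*\rho(z)-Tf(z)|\le C\sum_{x\in\mathbb Z^d}|\rho(x)|(1+|z-x|)^{-d}\le C\mathcal Mf^+(y').$$
The measures in the definition of $\|\cdot\|_*$ are Carleson measures relative to the graph. Carleson's lemma now gives the result. ∎

## 3. Boundary layer estimates

Let $\mathcal X$ be the space of $F\in H^1_{\rm loc}(\mathbb R^d)$ with $\tau_1F=F$ and $\|F\|_{\mathcal X}^2=\int_{S(0,1)}\Gamma(F)<\infty$.

**Lemma 3.1.** *For each $F\in\mathcal X$ there is $u\in H^1_{\rm loc}(\mathbb R^d)$ such that $Lu=0$ in $\{t\ne0\}$, $u=F$ on $\partial\Omega$, and*
$$\int_{S(-R,R)}\Gamma(u)\le CR\|F\|_{\mathcal X}^2,\qquad R\ge1.\tag{3.1}$$
*If $F$ vanishes for large $|x'|$, then $u|_\Omega$ is the finite energy solution.*

*Proof.* Suppose first that $F$ vanishes for large $|x'|$. Let $u$ minimize $\int_\Omega\Gamma(u)$ subject to $u=F$ on $\partial\Omega$. For an integer $k\ge1$, let $u_k=F$ on $S(0,k)$ and $u_k=\tau_ku$ on $\{t>k\}$. This is an admissible competitor. By orthogonality and periodicity,
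$$\int_\Omega\Gamma(u_k-u)=\int_\Omega\Gamma(u_k)-\int_\Omega\Gamma(u)=k\|F\|^2_{\mathcal X}.$$
In particular,
$$\int_{S(0,k)}\Gamma(u-F)\le k\|F\|^2_{\mathcal X}.\tag{3.2}$$

These $F$ are dense in $\mathcal X$ for its seminorm, since a harmonic function on $\mathbb R^{d-1}\times(\mathbb R/\mathbb Z)$ with gradient in $L^2$ is constant. By (3.2), the linear map $F\mapsto u-F$ extends to $\mathcal X$ by continuity. The same argument applies below the graph. ∎

**Lemma 3.2.** *The solution of (1.6) satisfies $\int_{S(0,R)}\Gamma(u)\le CR\int g^2w_-$ for $R\ge1$.*

*Proof.* Let $J=-g(x')e_d$ on $S(0,k)$ and $J=\tau_k(A\nabla u)$ on $\{t>k\}$. Integration in $x_d$ and (1.6) show that $\int_\Omega(J-A\nabla u)\cdot\nabla u=0$. Writing $|J|^2_{A^{-1}}=A^{-1}J\cdot J$, we obtain
$$\int_\Omega|J-A\nabla u|^2_{A^{-1}}=\int_\Omega|J|^2_{A^{-1}}-\int_\Omega\Gamma(u)=\int_{S(0,k)}|J|^2_{A^{-1}}\le k\int g^2w_-.$$
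Restrict the left side to $S(0,k)$ and use the triangle inequality. ∎

## 4. Estimates of Bloch waves

Let $\mathcal G=(L+m)^{-1}$. Its kernel $G(x,y)$ is positive, symmetric, and invariant under simultaneous lattice translations. It decays exponentially, though we have no uniform control of the rate. Put
$$\mathcal P\varphi=\mathcal G(m\varphi),\qquad P(x,dy)=G(x,y)m(y)\,dy.$$
Then $\mathcal P1=1$, and the measure $P(x,dy)m(x)dx$ is symmetric.

For $\xi\in[-\pi,\pi]^d$, we call $\varphi$ *$\xi$-periodic* if $\varphi(x+z)=e^{i\xi\cdot z}\varphi(x)$ for $z\in\mathbb Z^d$. For such functions $\|\cdot\|_p$ denotes the norm of $L^p(Y,m)$, and $\langle\cdot\rangle=\langle\cdot\rangle_0$. On this $L^2$ space, $\mathcal P$ is self-adjoint and $0\le\mathcal P\le1$.

**Lemma 4.1.** *There is $n=n(d)\ge1$ such that $\mathcal T=\mathcal P^n$ satisfies, for $\xi$-periodic $\varphi$,*
$$\|\mathcal T\varphi\|_2\le C\|\varphi\|_1,\qquad\|\varphi-\langle\varphi\rangle\|_2^2+|\xi|^2\|\varphi\|_2^2\le C\langle\bar\varphi\,(1-\mathcal T)\varphi\rangle.\tag{4.1}$$

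*Proof.* Put $v=\mathcal P\varphi$. For the first inequality it suffices to consider periodic $\varphi\ge0$. Test $(L+m)v=m\varphi$ with $(v-k)_+$, $k\ge0$. By (2.1) and Hölder's inequality, for $s\ge2$,
$$\|(v-k)_+\|_q\le C\|\varphi\|_s\,\langle1_{v>k}\rangle^{1-1/q-1/s}.$$
Thus $\mathcal P:L^2\to L^q$. By interpolation with $L^\infty$, also $\mathcal P:L^p\to L^{pq/2}$ for $p\ge2$. If $1/s<1-2/q$, Stampacchia's iteration [St, Lemme 4.1] gives $\mathcal P:L^s\to L^\infty$. So a fixed power of $\mathcal P$ maps $L^2$ to $L^\infty$, and by duality $L^1$ to $L^2$.

For the second inequality, testing with $v$ gives
$$\int_Y\Gamma(v)+\|\varphi-v\|_2^2=\langle\bar\varphi(1-\mathcal P)\varphi\rangle\le\langle\bar\varphi(1-\mathcal T)\varphi\rangle.$$
Apply (2.1) and (2.2) to $v$, noting that $\langle v\rangle_{e_i}=e^{i\xi_i}\langle v\rangle$. ∎

Let $\Phi=(\Phi_1,\dots,\Phi_d)$ be the harmonic coordinates: $L\Phi=0$, $\Phi(x)-x$ is periodic, and $\langle\Phi\rangle=0$. By energy minimization and (2.1),
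$$\int_Y\Gamma(\Phi_i)\le\int_Y\Gamma(x_i)\le K,\qquad\int_Q|\Phi|^2m\le C.\tag{4.2}$$
We have $\mathcal P\Phi=\Phi$ and $(\mathcal P-1)|\Phi|^2=2\sum_i\mathcal G\Gamma(\Phi_i)$. Hence
$$\int_Y\int|\Phi(y)-\Phi(x)|^2P(x,dy)\,m(x)\,dx\le2dK.\tag{4.3}$$

Let $T(x,dy)$ be the kernel of $\mathcal T$, and put
$$\sigma^2(x)=\int|\Phi(y)-\Phi(x)|^2T(x,dy)=\sum_{k=0}^{n-1}\mathcal P^k(\mathcal P-1)|\Phi|^2(x).$$
This function is periodic and $\langle\sigma^2\rangle\le C$. Let $\nu$ be the law of $\Phi(y)-\Phi(x)$ under $1_Y(x)T(x,dy)m(x)dx$. For $j\ge1$ define
$$a_j=\frac12\int_{|y|\le2^j}y\otimes y\,d\nu,\qquad\beta_j=2^{-j}+\int\min(4^{-j}|y|^4,4^j)\,d\nu+\big\langle\min(4^{-j}\sigma^4,4^j)\big\rangle.$$
Since $\sum_j\min(4^{-j}s^4,4^j)\le Cs^2$, we have
$$|a_j|\le C,\qquad\sum_{j\ge1}\beta_j\le C.\tag{4.4}$$

Finally, we introduce the Hilbert seminorm
$$[U]^2=\inf_c\int_Q|U-c|^2\,\frac{m}{1+\sigma^2+|\Phi|^2}.$$
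By the Cauchy inequality, $D_1U(z)\le C[U(z+\cdot)]$.

**Theorem 4.2.** *There is $j_0\le C$ such that $a_j\ge cI$ for $j\ge j_0$. Suppose that $j\ge j_0$ and $2^{-j-1}\le|\xi|\le2^{1-j}$. If $U$ and $H$ are $\xi$-periodic and $U-\mathcal TU=H$, then*
$$\Big[U-\frac{i\langle H\rangle}{a_j\xi\cdot\xi}\,\xi\cdot\Phi\Big]\le C2^j\beta_j\|H\|_2.\tag{4.5}$$

*Proof.* For periodic $r$ let $\mathcal T_\xi r=e^{-i\xi\cdot\Phi}\mathcal T(e^{i\xi\cdot\Phi}r)$. This operator is self-adjoint and maps $L^1$ to $L^2$. Apply (4.1) to $e^{i\xi\cdot\Phi}r$, whose mean differs from $\langle r\rangle$ by at most $C|\xi|\|r\|_2$. This yields
$$\|r\|_2\le C\|(1-\mathcal T_\xi)r\|_2+C|\langle r\rangle|.\tag{4.6}$$

Put $b=1-\mathcal T_\xi1$ and $\lambda=\langle b\rangle$. Since $\mathcal T\Phi=\Phi$, we have $|b|\le\min(2,|\xi|^2\sigma^2)$. Therefore
$$\|b\|_1\le C|\xi|^2,\qquad\|b\|_2\le C|\xi|,\qquad\|b\|_2^2\le C|\xi|^2\beta_j.\tag{4.7}$$
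The number $\lambda$ is real, so $\lambda=\int(1-\cos\xi\cdot y)\,d\nu$. By (4.1) and Taylor's formula,
$$\lambda\ge c|\xi|^2,\qquad|\lambda-a_j\xi\cdot\xi|\le C|\xi|^2\beta_j.\tag{4.8}$$
These estimates hold for every $j\ge1$, so $a_j\ge(c-C\beta_j)I$. The matrices $a_j$ increase with $j$, and the first assertion follows from (4.4).

Now normalize $\|H\|_2=1$. Write $U=e^{i\xi\cdot\Phi}(\alpha+r)$, with $\alpha$ constant and $\langle r\rangle=0$, and write $H=e^{i\xi\cdot\Phi}V$. Then
$$\alpha b+(1-\mathcal T_\xi)r=V.\tag{4.9}$$
By (4.1), $|\alpha|\le\|U\|_2\le C|\xi|^{-2}$, so $\|V-\alpha b\|_1\le C$. The function $r_1=\mathcal T_\xi r$ satisfies
$$(1-\mathcal T_\xi)r_1=\mathcal T_\xi(V-\alpha b),\qquad\langle r_1\rangle=-\langle V-\alpha b\rangle.$$
Hence $\|r_1\|_2\le C$ by (4.6). Since $r=V+r_1-\alpha b$, it follows from (4.7) that
$$|\langle r\bar b\rangle|\le C\|b\|_2+|\alpha|\|b\|_2^2\le C\beta_j.$$

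Taking the mean of (4.9) gives $\alpha\lambda+\langle r\bar b\rangle=\langle V\rangle$. Also $|\langle V\rangle-\langle H\rangle|\le C|\xi|$. With (4.8), we obtain
$$|\alpha\,a_j\xi\cdot\xi-\langle H\rangle|\le C\beta_j.\tag{4.10}$$
Finally,
$$|U-\alpha-i\alpha\,\xi\cdot\Phi|\le|V|+|r_1|+C(\sigma^2+|\Phi|^2).$$
By the choice of the weight in the seminorm, $[U-i\alpha\,\xi\cdot\Phi]\le C$. Combine this with (4.10), $[\xi\cdot\Phi]\le C2^{-j}$ and $2^j\beta_j\ge1$ to get (4.5). ∎

## 5. Estimates of single layer potentials

**Theorem 5.1.** *Let $v\in H^1_{\rm loc}(\mathbb R^d)$. Assume that $\|v\|_{H^1(z+Y)}$ grows at most polynomially and that $\sum_{|z|\le R}D_1v(z)^2=O(R)$. Suppose that*
$$Lv=\sum_iw_ig_i,$$
*with convergence in $L^2(\mathbb R^d)$, where each $w_i\ge0$ is periodic and each $g_i$ is supported in a strip $S(l_i,l_i+1)$, $l_i\in\mathbb Z$. Then*
$$\|D_1v\|_*\le C\sum_i\Big(\int_Yw_i\Big)^{1/2}\Big(\int_{\mathbb R^d}g_i^2w_i\Big)^{1/2}.\tag{5.1}$$

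*Proof. Step 1: removing the lowest frequencies.* Let $v_J=v-\sum_z\eta_J(z)v(\cdot-z)$ for $J>j_0$. The growth assumption on $D_1v$ gives $D_1(v-v_J)\le|\eta_J|*D_1v\to0$ pointwise. So it suffices to bound $\|D_1v_J\|_*$ uniformly in $J$.

We use the Bloch transform $\hat v(\xi,x)=\sum_zv(x+z)e^{-i\xi\cdot z}$, a priori a distribution in $\xi$. For $\xi\ne0$, the operator $L$ is invertible on $\xi$-periodic functions. After conjugation by $e^{i\xi\cdot x}$, the inverse depends smoothly on $\xi$. Hence, with $h=Lv$,
$$\hat v_J=(1-\eta(2^J\xi))\,L^{-1}\hat h.\tag{5.2}$$
For fixed $J$, this formula defines a continuous linear map from $L^2$ to $H^1$. By linearity and translation invariance, we need only estimate (5.2) when $h=wg$ is supported in $S(0,1)$ and $\int_Yw=\int g^2w=1$.

*Step 2: transporting the source.* For $k\ge1$ put $\pi_k=\mathcal P^k1_Y$. Then $\pi_k\ge0$ and $\sum_y\pi_k(\cdot+y)=1$. By symmetry,
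$$\langle\mathcal P^{k-1}\mathcal Gh\rangle_z=\int h(x)\pi_k(x-z)\,dx=\sum_{y\in\mathbb Z^d}\rho_y(z+y),\tag{5.3}$$
where $\rho_y(z)=\int_{z+Y}h(x)\pi_k(x-z+y)\,dx$. Each $\rho_y$ is supported in $\{|t|\le C\}$, and
$$|\rho_y(z)|^2\le\int_Yw(x)\pi_k(x+y)\,dx\int_{z+Y}g^2w\,\pi_k(x-z+y)\,dx.$$
Sum in $z$, take square roots, and apply the Cauchy inequality in $y$. We obtain
$$\sum_y\|\rho_y\|_{\ell^2}\le1.\tag{5.4}$$
The same holds with $|h|$ in place of $h$.

Set $v^0=\sum_{k=0}^{n-1}\mathcal P^k\mathcal Gh$, $H=\mathcal Tv^0$ and $\rho(z)=\langle H\rangle_z$. For $\xi\ne0$ we have $(1-\mathcal T)L^{-1}\hat h=\hat v^0$. Therefore
$$L^{-1}\hat h=\hat v^0+U,\qquad U-\mathcal TU=\hat H.$$
By (5.3) and (5.4), $\|D_1v^0\|_{\ell^2}\le C$. Since $\|\eta_J\|_{\ell^1}\le C$, the contribution of $\hat v^0$ to $\|D_1v_J\|_*$ is bounded.

*Step 3: summing over scales.* By (4.1),
$$\|\hat H(\xi)\|_2\le C\|\mathcal G|\hat h(\xi)|\|_1=C\int_Y|\hat h(\xi)|\le C\Big(\int_Y|\hat g(\xi)|^2w\Big)^{1/2}.$$
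Each vertical column contains at most $C$ cells that meet the support of $g$. Plancherel's theorem in $\xi'$ thus gives
$$\int\|\hat H(\xi',\xi_d)\|_2^2\,d\xi'\le C\quad\text{for every }\xi_d.\tag{5.5}$$
Let $\vartheta(\xi)=\eta(\xi)-\eta(2\xi)$, so that
$$1-\eta(2^J\xi)=1-\eta(2^{j_0}\xi)+\sum_{j=j_0}^{J-1}\vartheta(2^j\xi).$$
We regard $U(\xi)|_Q$ as an element of the Hilbert space defined by $[\,\cdot\,]$, and estimate inverse Fourier transforms in $\|\cdot\|_*$.

On the support of $1-\eta(2^{j_0}\xi)$, (4.1) gives $[U]\le C\|\hat H\|_2$. This part is bounded in $\ell^2$ by (5.5).

In the $j$-th term we use Theorem 4.2. By (5.5), the error has $\ell^2$ norm at most $C2^j\beta_j2^{-j/2}$. By Lemma 2.2(a), its $*$-norm is at most $C\beta_j$. These bounds are summable by (4.4).

The main terms add up to $(k*\rho)(z)\cdot\Phi$, where
$$\hat k(\xi)=\sum_{j=j_0}^{J-1}\vartheta(2^j\xi)\frac{i\xi}{a_j\xi\cdot\xi}.$$
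Since $cI\le a_j\le CI$, we have $k(x)=\sum_j2^{-j(d-1)}k_j(2^{-j}x)$, with the $k_j$ odd and bounded in the Schwartz class. Hence $k$ satisfies the assumptions of Lemma 2.3, uniformly in $J$. By (5.3) and (5.4), $\rho$ is a sum of translates of functions supported in $\{|t|\le C\}$, whose $\ell^2$ norms add up to at most $n$. Therefore $\|k*\rho\|_*\le C$. ∎

**Theorem 5.2.** *Let $u\in H^1_{\rm loc}(\mathbb R^d)$ satisfy $Lu=0$ in $\{|t|>k_0\}$, where $k_0\le C$. Suppose that $\int_{S(-R,R)}\Gamma(u)\le R$ for all $R\ge1$. Then $\|D_1u\|_*\le C$.*

*Proof.* Let $\zeta$ be a Lipschitz cut-off with $\zeta=1$ on $\{|t|\le k_0+1\}$, $\zeta=0$ outside $\{|t|\le C\}$, and $|\nabla\zeta|\le C$. For real test functions $\varphi$,
$$\int\Gamma(u,\varphi)=\int\Gamma(u,\zeta\varphi)=\int\zeta\,\Gamma(u,\varphi)+\int\varphi\,\Gamma(u,\zeta).$$
By the Lax–Milgram theorem, the first term on the right equals $\int\Gamma(u',\varphi)$ for some $u'$ with $\int\Gamma(u')\le C$. By (2.2), $\|D_1u'\|_{\ell^2}\le C$.

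The function $v=u-u'$ solves $Lv=\Gamma(u,\zeta)=|A|g$, where $|A|g^2\le C\Gamma(u)1_{|t|\le C}$. Divide the support of $g$ into unit strips and apply Theorem 5.1 with $w_i=|A|$. Its growth assumptions follow from the energy bound and (2.2). ∎

## 6. Proof of Theorem 1.1

**Lemma 6.1.** *Let $\Omega$ be given by (1.2). Suppose that $\tilde f\in H^1(\Omega)$ vanishes for $t\ge k_0$, where $k_0\le C$. Let $u$ be the solution with the boundary values of $\tilde f$, and extend $v=u-\tilde f$ by zero. Then*
$$\Big\|\int_{(z+Y)\cap\omega}|v|\Big\|_*^2\le C\int_\Omega\Gamma(\tilde f).$$

*Proof.* Assume that $\int_\Omega\Gamma(\tilde f)=1$, so that $\int\Gamma(v)\le1$. The function $v$ is orthogonal in energy to every finite energy function that vanishes on $\{t\le k_0\}$. In particular it is orthogonal to $\tau_kv$ for $k\ge k_0$. Hence, for finitely supported real sequences $(c_k)$,
$$\int\Gamma\Big(\sum_kc_k\tau_kv\Big)\le C\sum_kc_k^2.\tag{6.1}$$

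Let $V_l=\sum_k(1-|k|/l)_+\tau_kv$ and $s_k=\big(\int_{S(k,k+1)}\Gamma(V_l)\big)^{1/2}$. By (6.1),
$$\sum_ks_k^2\le Cl,\qquad\sum_k|s_{k+1}-s_k|^2\le\int\Gamma(\tau_1V_l-V_l)\le C/l.$$
It follows that $\sup_ks_k^2\le\sum_k|s_{k+1}^2-s_k^2|\le C$. After subtracting constants, a subsequence of $V_l$ converges weakly in $H^1_{\rm loc}$ to a function $F$ with $\int_{S(0,1)}\Gamma(F)\le C$ and $\tau_1\nabla F=\nabla F$. The constant $\tau_1F-F$ is square integrable on a strip, so it is zero. Thus $F\in\mathcal X$ and $\|F\|_{\mathcal X}\le C$.

In $\Omega$ define
$$W=F-\sum_{k\ge0}\tau_kv.$$
The sum is locally finite. Up to constants, $W$ is the weak limit of $\sum_{k<0}(1-|k|/l)_+\tau_kv$, so $LW=0$ in $\{t>k_0\}$. Also $W=F$ on $\partial\Omega$, and (6.1) gives $\int_{S(0,R)}\Gamma(W)\le CR$ for $R\ge1$. Continue $W$ below the graph by the solution in Lemma 3.1. Theorem 5.2 then yields $\|D_1W\|_*\le C$.

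On $\{t>1\}$ we have $v=\tau_1W-W$. Hence $|\langle v\rangle_z|\le D_1W(z-e_d)$ for $t(z)\ge C$. Since $v=0$ below the graph, the remaining cells satisfy $|\langle v\rangle_z|\le\sum_{0\le k\le C}D_1v(z-ke_d)$. By (2.1) and (2.2), both $D_1v$ and $\int_{(z+Y)\cap\omega}|v-\langle v\rangle_z|$ are bounded in $\ell^2$. The lemma follows. ∎

*Proof of Theorem 1.1.* First let $p=2$ and let $\Omega$ be given by (1.2). Put $f_z=\sup_{(z+Y)\cap\partial\Omega}|f|$, with $f_z=0$ if this set is empty. Fix $\phi\in C_0^\infty(\mathbb R^d)$ with $\phi\ge1_Y$, and let
$$\tilde f=\sum_zf_z\,\phi(\cdot-z).$$
Then $\tilde f\ge|f|$ on $\partial\Omega$, $\tilde f$ is supported in $\{|t|\le C\}$, and
$$\int\big(\Gamma(\tilde f)+\tilde f^2\big)\le C\sum_zf_z^2\le C\|f^*\|_{L^2(\partial\Omega)}^2.$$
By the maximum principle, $|u|$ is bounded by the solution with data $\tilde f$. Lemmas 6.1 and 2.2(b) give (1.3).

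Next let $\Omega$ be bounded and star-shaped with respect to $B(0,r_0)$, where $r_0=\operatorname{diam}(\Omega)/M$. Cover $\partial\Omega$ by at most $C$ sets $\Delta_i=\partial\Omega\cap B(y_i,r_0/2)$, with $y_i\in\partial\Omega$. Let $\mathcal C_i$ be the open cone generated by $B(y_i,r_0/2)$.

If $y\in\partial\Omega$, $b\in B(0,r_0)$ and $s>0$, then $y+s(y-b)\notin\overline\Omega$. Hence
$$\Omega_i=\mathbb R^d\setminus\overline{\Delta_i+\mathcal C_i}$$
contains $\Omega$, and $\Delta_i\subset\partial\Omega_i$. The cone $-\mathcal C_i$ contains a primitive lattice vector of length at most $C$, at an angle at least $c$ from its boundary. A matrix in $GL_d(\mathbb Z)$ of norm at most $C$ takes this vector to $e_d$. It takes $\Omega_i$ to a domain of the form (1.2), and it preserves (1.1) and $\|\cdot\|_*$ up to constants.

Construct $\tilde f_i$ from $f1_{\Delta_i}$ as above. Let $u_i\ge0$ be the solution in $\Omega_i$ with data $\tilde f_i$. The maximum principle gives $|u|\le\sum_iu_i$ in $\Omega$. Apply Lemma 6.1 in each $\Omega_i$, and then Lemma 2.2(b) in $\Omega$.

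For $2<p<\infty$, the subsolution $|u|^{p/2}$ is bounded by the solution with data $|f|^{p/2}$, and $N(u)^{p/2}\le C^pN(|u|^{p/2})$. So this case follows from $p=2$. The case $p=\infty$ is the maximum principle. ∎

## 7. Proof of Theorem 1.2

Let $F(x)=f(x')$. Then $\|F\|_{\mathcal X}^2\le\int|\nabla f|^2w_+$, and we normalize the right side to be $1$. Continue $u$ below the graph by Lemma 3.1. By (3.1) and Theorem 5.2,
$$\|D_1u\|_*\le C.$$
Apply Lemma 2.2(c) to the lattice function $\langle u\rangle_z$. Its differences are bounded by $D_1u$, and the term involving $E$ is bounded by (2.1) and (3.1). This proves (1.4).

If $A$ is uniformly elliptic on $\omega$, take $m=1_\omega/|Y\cap\omega|$. Caccioppoli's inequality and the local $L^1$–$L^\infty$ estimate, on balls contained in $\omega$, give
$$\int_{(z+Y)\cap\omega_\kappa}|\nabla u|\le C_\kappa\sum_{|y-z|\le C}D_1u(y)\qquad\text{if }t(z)\ge C.$$
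On the cells with $|t(z)|\le C$, the left side is bounded in $\ell^2$ by (3.1). Lemma 2.2(b) completes the proof. ∎

## 8. Proof of Theorem 1.3

There is no uniform extension operator for the energy, so we cannot apply Theorem 5.2 directly. Instead we match only the cell averages across $\partial\Omega$.

For $j\ge1$ and $x\in z+Y$, let $G_j(x,y)$ and $H_j(x,dy)$ be the Dirichlet Green function and the harmonic measure of $L+m$ in the cube $z+(-2^j,2^j)^d$. Put $P_j(x,dy)=G_j(x,y)m(y)dy$. Let $\theta_j(x)$ be the total mass of $H_j(x,\cdot)$. Then $\theta_j$ is periodic, $P_j(x,\cdot)$ has mass $1-\theta_j(x)$, and $P_j$ increases to $P$. Set $P_0=0$ and $\theta_0=1$.

The next lemma is the only place where the logarithm in (1.5) is used.

**Lemma 8.1.** *Under (1.5), $\sum_{j\ge0}2^j\langle\theta_j\rangle^{1/2}\le C$.*

*Proof.* Let $j$ be large and $R=2^{j-1}$. Let $\theta$ solve $(L+m)\theta=0$ in $(-R,R)^d$ with boundary value $1$. By the maximum principle, $\theta_j\le\theta\le1$ in this cube. Write $\operatorname{Av}_r$ for the average over $(-r,r)^d$. For $1\le r\le R$, Caccioppoli's inequality reads
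$$\operatorname{Av}_{r/2}\big(\Gamma(\theta)+m\theta^2\big)\le Cr^{-2}\operatorname{Av}_r(|A|\theta^2).\tag{8.1}$$
For $r=R$, the right side is at most $CR^{-2}$. By (2.1), $\operatorname{Av}_{R/4}\theta\le C/R$. Splitting according to whether $|A|\le R^{1/2}$, we find
$$\operatorname{Av}_{R/4}(|A|\theta^2)\le CR^{-1/2}+Cj^{-5}\le Cj^{-5}.$$
By (8.1) again, $\operatorname{Av}_{R/8}\Gamma(\theta)\le CR^{-2}j^{-5}$. Testing the equation with a cut-off function now gives
$$\langle\theta_j\rangle\le\operatorname{Av}_{R/16}(m\theta)\le CR^{-1}\big(\operatorname{Av}_{R/8}\Gamma(\theta)\big)^{1/2}\le C4^{-j}j^{-5/2}.$$
Since $\sum j^{-5/4}<\infty$, the lemma follows. ∎

*Proof of Theorem 1.3.* Normalize $\int g^2w_-=1$. By Lemma 3.2, $\int_{S(0,R)}\Gamma(u)\le CR$ for $R\ge1$.

*Step 1: continuation.* Fix $k_1\le C$ so that $B(z,R_0)\subset\Omega$ when $t(z)\ge k_1$. In each column $\{z'\}\times\mathbb Z$, take the lowest point $z$ with $t(z)\ge k_1$, and put $f(z')=\langle u\rangle_z$. Extend $f$ by multilinear interpolation.

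The chosen points in adjacent columns are joined by lattice paths of length at most $C$ in $\{t\ge k_1\}$. By (2.2), the differences of $f$ are therefore bounded in $\ell^2$. Hence $F(x)=f(x')$ satisfies $\|F\|_{\mathcal X}\le C$.

Let $u_-$ equal $F$ in $\Omega$, and equal the solution from Lemma 3.1 below the graph. Define $\tilde u=u$ on the cells $z+Y$ with $t(z)\ge k_1$, and $\tilde u=u_-$ on the others. For adjacent cells of different types, compare both averages with $f(z')$. Then (2.2) gives
$$\sum_{|t(z)|\le R}D_2\tilde u(z)^2\le CR,\qquad R\ge1.\tag{8.2}$$
For some $k_2\le C$, the function $\tilde u$ is a solution in $\{|t|>k_2\}$. Its energy in $\{k_2<|t|<R\}$ is at most $CR$.

We claim that, for $R\ge1$,
$$\int_{|t(x)|\le R}\int_{|y-x|\le R}|\tilde u(y)-\tilde u(x)|^2P(x,dy)\,m(x)\,dx\le CR.\tag{8.3}$$
By (8.2) and the symmetry of $P(x,dy)m(x)dx$, replacing $\tilde u$ by its cell averages costs at most $CR$. For $y\in\mathbb Z^d$ let $p(y)=\int_YP(x,y+Y)m(x)dx$. By (4.2) and (4.3), $\sum_y|y|^2p(y)\le C$. For $|y|\le CR$, summation along lattice paths gives
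$$\sum_{|t(z)|\le CR}|\langle\tilde u\rangle_{z+y}-\langle\tilde u\rangle_z|^2\le C|y|^2R.$$
Multiplying by $p(y)$ and summing proves (8.3).

*Step 2: the defect.* Let $s=\tilde u-\mathcal P\tilde u$. For $x\in z+Y$, let $j(x)$ be the largest $j\ge1$ such that $z+[-2^j,2^j]^d\subset\{|t|>k_2\}$. Put $j(x)=0$ if there is none. Then $|t(x)|\le C2^{j(x)}$.

Suppose that $j=j(x)\ge1$. Apply Green's representation formula in the cube to $\tilde u-\tilde u(x)$ and to its square. This gives
$$\int(\tilde u(y)-\tilde u(x))\,(P_j+H_j)(x,dy)=0,\tag{8.4}$$
$$\int|\tilde u(y)-\tilde u(x)|^2H_j(x,dy)\le2\int G_j(x,y)\,\Gamma(\tilde u)(y)\,dy.\tag{8.5}$$
By (8.4), $s=\sum_{j\ge0}s_j$, where
$$s_j(x)=1_{\{j=j(x)\ge1\}}\int(\tilde u(y)-\tilde u(x))H_j(x,dy)-1_{\{j\ge j(x)\}}\int(\tilde u(y)-\tilde u(x))(P_{j+1}-P_j)(x,dy).$$

The function $s_j$ is supported in $\{|t|\le C2^j\}$. Both measures in its definition are nonnegative, have mass at most $\theta_j(x)$, and are supported in $B(x,C2^j)$. Apply the Cauchy inequality to each integral. For the first, use (8.5) and $\int G_j(x,y)m(x)dx\le\int G(x,y)m(x)dx=1$. For the second, use $P_{j+1}-P_j\le P$ and (8.3). The result is
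$$\int\frac{s_j^2}{\theta_j}\,m\le C2^j.\tag{8.6}$$
In particular, $\|D_1s\|_{\ell^2}\le C\sum_j2^{j/2}\langle\theta_j\rangle^{1/2}\le C$.

*Step 3: conclusion.* The function $v=\mathcal P\tilde u$ solves $Lv=ms=\sum_jms_j$. The series converges in $L^2$ by (8.6), because for a fixed $A$ the number $\sup\theta_j$ is exponentially small in $2^j$. The growth assumptions of Theorem 5.1 follow from (8.2) and the bound on $D_1s$.

Divide the support of $s_j$ into at most $C2^j$ unit strips. On each of them use the weight $m\theta_j$ and the density $s_j/\theta_j$. By Theorem 5.1, the Cauchy inequality, (8.6) and Lemma 8.1,
$$\|D_1v\|_*\le C\sum_j\langle\theta_j\rangle^{1/2}\,2^{j/2}\,2^{j/2}\le C.$$
Hence $\|D_1\tilde u\|_*\le C$.

Finally, apply Lemma 2.2(c) to the lattice function $\langle\tilde u\rangle_z$. For $t(z)\ge k_1$, the quantity $E(z)$ is controlled by (2.1). For the other cells that meet $\Omega$, compare both $u$ and $\langle\tilde u\rangle_z$ with $f(z')$. The $L^1$ Poincaré inequality in a Lipschitz domain, the bound $|\nabla u|^2\le|A^{-1}|\Gamma(u)$, and (8.2) show that these cells contribute at most $C$ to $\sum E^2$. Thus $\sum_{|t(z)|\le R}E(z)^2\le CR$, and (1.7) follows. ∎

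## References

[AAKT] S. Armstrong, B. Avelin, T. Kuusi and A. Turpeinen, *Coarse ellipticity and De Giorgi–Nash–Moser theory in the optimal range*, arXiv:2610.11879.

[AL] M. Avellaneda and F. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).

[BM] M. Ba and P. Mathieu, *A Sobolev inequality and the individual invariance principle for diffusions in a periodic potential*, SIAM J. Math. Anal. 47 (2015).

[BFO] P. Bella, B. Fehrman and F. Otto, *A Liouville theorem for elliptic systems with degenerate ergodic coefficients*, Ann. Appl. Probab. 28 (2018).

[BS] P. Bella and M. Schäffner, *Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations*, Comm. Pure Appl. Math. 74 (2021).

[BB] M. Bellieud and G. Bouchitté, *Homogenization of elliptic problems in a fiber reinforced structure. Nonlocal effects*, Ann. Scuola Norm. Sup. Pisa 26 (1998).

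[BrB] A. Braides and M. Briane, *Homogenization of non-linear variational problems with thin low-conducting layers*, Appl. Math. Optim. 55 (2007).

[CFK] L. Caffarelli, E. Fabes and C. Kenig, *Completely singular elliptic-harmonic measures*, Indiana Univ. Math. J. 30 (1981).

[CMM] R. Coifman, A. McIntosh and Y. Meyer, *L'intégrale de Cauchy définit un opérateur borné sur $L^2$ pour les courbes lipschitziennes*, Ann. of Math. 116 (1982).

[CV] C. Conca and M. Vanninathan, *Homogenization of periodic structures via Bloch decomposition*, SIAM J. Appl. Math. 57 (1997).

[Dah] B. Dahlberg, *Estimates of harmonic measure*, Arch. Rational Mech. Anal. 65 (1977).

[Dav] G. David, *Wavelets and Singular Integrals on Curves and Surfaces*, Lecture Notes in Math. 1465, Springer, 1991.

[FSS] B. Franchi, R. Serapioni and F. Serra Cassano, *Irregular solutions of linear degenerate elliptic equations*, Potential Anal. 9 (1998).

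[JK] D. Jerison and C. Kenig, *The Neumann problem on Lipschitz domains*, Bull. Amer. Math. Soc. 4 (1981).

[KS1] C. Kenig and Z. Shen, *Homogenization of elliptic boundary value problems in Lipschitz domains*, Math. Ann. 350 (2011).

[KS2] C. Kenig and Z. Shen, *Layer potential methods for elliptic homogenization problems*, Comm. Pure Appl. Math. 64 (2011).

[Sa] G. Savaré, *Regularity results for elliptic equations in Lipschitz domains*, J. Funct. Anal. 152 (1998).

[S] Z. Shen, *Homogenization of boundary value problems in perforated Lipschitz domains*, arXiv:2105.13234.

[SZ] Z. Shen and J. Zhuge, *Large-scale harmonic measures and nontangential maximal functions in periodic homogenization*, arXiv:2603.21902.

[St] G. Stampacchia, *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier 15 (1965).
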